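# On the Undecidability of Polynomial Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial loop repeats one polynomial assignment for as long as one inequality holds. Its body has no branching, and it was not known whether termination is decidable, either from a given initial vector or from all real initial vectors. We show that both problems are undecidable, already for quadratic updates and the guard $x_1>0$. The first is $\Sigma^0_1$-complete and the second is $\Pi^1_1$-complete. We also show that positivity is undecidable for polynomial recursive sequences, even for one fixed recurrence of the form $u_N=u_{N-k}+P(u_{N-1},\dots,u_{N-k+1})$. The proofs run the $(\max,+)$ simulation of counter programs, known from the complexity analysis of value iteration, in the exponents of a growing base.

## 1 Introduction

Applying a polynomial map over and over is one of the simplest ways to generate an infinite sequence. It is studied as a nonlinear recurrence in computer algebra [13], as the one-letter case of polynomial automata [6, 10], and as a loop without branching in program verification [12, 23]. The state is a vector $x$, and each step replaces it by $f(x)$, where $f$ is a tuple of polynomials with integer coefficients. There are no case distinctions, divisions or rounding operations. One can decide whether a polynomial *equation* holds along an entire orbit [6]. This paper is about *inequalities*.

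**Positivity.** The positivity problem asks whether all terms of a recursively defined sequence are non-negative. For linear recurrences it is decidable up to order five and open in general [25]. For polynomial recurrences, Gerhold and Kauers [13] gave a proof procedure that often succeeds but need not halt. The known lower bounds are hardness for the linear case and PSPACE-hardness, the latter inherited from zeroness [11]. Neither excludes an algorithm.

**Termination.** Termination of affine loops from all initial vectors is decidable over the reals [28], the rationals [9] and the integers [15]. Branching in the loop body makes it undecidable [8, 28]. For a single polynomial assignment, Hilbert's tenth problem gives undecidability over the integers [30], but that argument says nothing about real inputs or about a given input. Over the reals, termination is decidable for triangular weakly nonlinear updates [12] and semi-decidable for compact guards [24]. To our knowledge, the general case was open both over the reals and for a given initial vector.

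### Our Results

We prove that positivity is undecidable for polynomial recurrences, even for one fixed recurrence that is invertible over the integers (Theorem 1). We also determine the exact degree of undecidability of termination for polynomial loops: from a given vector, and over the integers, the rationals, the real algebraic numbers and the reals (Theorem 2).

### Challenges

**No exact tests.** No polynomial distinguishes $0$ from all positive integers by taking one value on the former and another on the latter. More generally, an orbit of a polynomial automorphism visits an algebraic set at an eventually periodic set of times [4]. In the invertible case, therefore, no polynomial can serve as an exact flag for a control state that is visited aperiodically.

**Accumulating errors.** An approximate simulation must remain faithful for infinitely many steps. Robust simulations by analytic maps correct errors with trigonometric rounding functions [14], which we do not have.

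**Arbitrary initial vectors.** Most real vectors encode no configuration at all. One inequality has to ensure that an infinite execution from any of them still describes a genuine computation.

### Our Techniques

Our starting point is the proof by Balaji, Kiefer, Novotný, Pérez and Shirmohammadi [3] that value iteration is EXPTIME-complete. They simulate a counter program by iterating a single map built from $\max$ and $+$, using two devices.

- *Masks* let the map execute all instructions at once, with a large negative summand suppressing the wrong ones.
- An *offset*, adapted from Allender, Krebs and McKenzie [1], removes subtraction by storing each value as its difference from one common variable.

We move this construction into the exponents of a base $t$. There $+$ becomes multiplication, $\max$ becomes approximately addition, masks become monomial weights, and the offset becomes a common denominator. The result is a polynomial map.

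Three further ingredients handle the challenges above. We square the base in every step, so that the errors have a small sum and never need correcting. We use the guard to certify that one mask dominates the others. Finally, we extract an infinite sequence of guesses from one real coordinate of the initial vector. Figure 1 shows the reductions.

```
visits to a    --Thm 9-->   positivity of a   --Prop 3-->  termination from
location                    recurrence                     a given vector

mortality of   --Thm 10-->  termination of    --Prop 3-->  termination of
programs                    polynomial loops               basic loops
```

*Figure 1. The two chains of reductions. Proposition 5 supplies the hard problems on the left.*

### Significance

Iteration of one polynomial map, observed through one sign test, is a universal model of computation. In particular, the procedure of [13] cannot be extended to a decision procedure.

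Polynomial ranking functions are complete for loops with compact guards [24]. Our $\Pi^1_1$ lower bound shows that, for general guards, no sound system of finite, effectively checkable certificates is complete.

Computing the strongest polynomial invariant of an unguarded polynomial loop is Skolem-hard [23]. With one linear guard it becomes impossible. Indeed, after adding a step counter, the loop terminates from its initial vector exactly when the Zariski closure of its reachable set is finite, and this can be read off the invariant.

### Further Related Work

Piecewise-affine maps [17], closed-form analytic maps [18] and polynomial differential equations [14] can simulate Turing machines. Mortality of counter machines was used for piecewise-affine maps in [5, 7]. The $\Pi^1_1$-hardness of termination under unbounded nondeterminism is classical [2]. Recently, Korda [19] and Shevchenko, Liu and Liu [27] proved that stability problems for polynomial vector fields are undecidable. Those results concern continuous time, and we do not use them.

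The passage between $(\max,+)$ and ordinary arithmetic is known as Maslov dequantization [20] or ultradiscretization [29]. Kato [16] used it to compare orbits of rational maps with orbits of $(\max,+)$ maps.

## 2 Polynomial Loops and Recurrences

A *polynomial loop* in $d$ variables is a program

$$\texttt{while } g(x)\rhd 0 \texttt{ do } x\leftarrow f(x),$$

where $g\in\mathbb Z[x_1,\dots,x_d]$, $f\in\mathbb Z[x_1,\dots,x_d]^d$, and $\rhd$ is $>$ or $\ge$. The loop is *basic* if $g=x_1$ and $f$ has degree at most two.

A *reversible recurrence* of order $k$ has the form

$$u_N=u_{N-k}+P(u_{N-1},\dots,u_{N-k+1})\qquad(N>k),$$

where $P$ has integer coefficients. Shifting a window of $k$ consecutive terms is then a polynomial automorphism of $\mathbb Z^k$.

Hardness always refers to computable many-one reductions. See [26] for the arithmetical and analytical hierarchies.

### 2.1 Positivity and Termination Problems

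Given initial values $u_1,\dots,u_k$, the **positivity problem** asks whether $u_N\ge0$ for all $N$. The **ultimate positivity problem** asks whether this holds for all but finitely many $N$.

**Theorem 1.** *There is a fixed reversible recurrence for which, with $(u_1,\dots,u_k)\in\mathbb N^k$ as the input, positivity is $\Pi^0_1$-complete and ultimate positivity is $\Sigma^0_2$-complete.*

A loop **terminates from** $a\in\mathbb R^d$ if $g(f^n(a))\rhd0$ fails for some $n\ge0$. It **terminates over** a subring $D$ of $\mathbb R$ if it terminates from every $a\in D^d$.

**Theorem 2.** *The following hold for polynomial loops, and already for basic loops.*

1. *For either kind of guard, termination from a given integer vector is $\Sigma^0_1$-complete, even for a fixed loop.*
2. *For either kind of guard, termination over $\mathbb Z$, over $\mathbb Q$ and over the real algebraic numbers is $\Pi^0_2$-complete.*
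3. *Termination over $\mathbb R$ is $\Pi^1_1$-complete for the guard $>$, and $\Pi^0_2$-complete for the guard $\ge$.*

### 2.2 Connections Among the Problems

Two normal forms let us work with systems of arbitrary degree. Both are proved in Appendix A. The first evaluates the update in a pipeline, one multiplication at a time.

**Proposition 3.** *From a polynomial loop one can compute a basic loop with the same kind of guard, and a polynomial map $\iota$ with integer coefficients, such that:*

- *the new loop terminates from $\iota(a)$ if and only if the old one terminates from $a$;*
- *for every subring $D$ of $\mathbb R$, the new loop terminates over $D$ if and only if the old one does.*

Single polynomial recurrences define fewer sequences than systems do [10]. However, the coordinates of a suitable system can be interleaved into one sequence, with zeros as separators.

**Proposition 4.** *Let $d\ge2$, and let $f_1,\dots,f_d,G\in\mathbb Z[x_1,\dots,x_d]$ be divisible by $x_1\cdots x_d$. One can compute a reversible recurrence of order $2(d+3)$ with the following property. Let $x(-1)=0$, $x(0)\in\mathbb Z^d$, $y(-1)=y(0)=0$, and for $n\ge0$ let*

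$$x(n+1)=x(n-1)+f(x(n)),\qquad y(n+1)=y(n-1)+G(x(n)).$$

*Then the concatenation of the blocks $(x(n),0,y(n),0)$, for $n=-1,0,1,\dots$, satisfies the recurrence.*

## 3 Counter Programs in the Exponent

A *counter program* has counters $c_1,\dots,c_m$ ranging over $\mathbb N$, with $m\ge1$, and a finite set $Q$ of locations. One location $q_*$ is *marked*. Each location $q$ carries one instruction, which gives rise to one or two *rules* with source $q$. A rule $j$ has a target location and an effect $\delta_j\in\{-1,0,1\}^m$. In the table below, $e_i$ is the $i$-th unit vector, and the last column is explained in Section 3.1.

| Instruction at $q$ | Rule | Enabled | Target | Effect | Factor |
|---|---|---|---|---|---|
| $\mathtt{inc}(i,p)$ | increment | always | $p$ | $e_i$ | $1$ |
| $\mathtt{test}(i,p,p')$ | zero | $c_i=0$ | $p$ | $0$ | $t/z_i^2$ |
| | decrement | $c_i>0$ | $p'$ | $-e_i$ | $1$ |
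| $\mathtt{guess}(i,p)$ | repeat | always | $q$ | $e_i$ | $r$ |
| | exit | always | $p$ | $0$ | $1/r$ |

A *configuration* is a pair $(q,c)\in Q\times\mathbb N^m$. A *run* is an infinite sequence of configurations, each obtained from the previous one by an enabled rule.

A run is *safe* if it never visits $q_*$ and does not eventually consist of repeat rules only. In a safe run, each guess therefore adds some natural number to a counter. A program is *mortal* if no configuration has a safe run. It is *deterministic* if it contains no guess.

The next proposition is standard. Appendix B gives a proof for this model.

**Proposition 5.**

1. *There is a deterministic program with a location $q_0$ such that, given $a\in\mathbb N$, it is $\Sigma^0_1$-complete whether the run from $(q_0,(a,0,\dots,0))$ visits $q_*$, and $\Pi^0_2$-complete whether it does so infinitely often.*
2. *Mortality is $\Pi^0_2$-hard for deterministic programs and $\Pi^1_1$-hard for arbitrary programs.*

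### 3.1 Masks as Weights

Fix a program with $J$ rules, and put $B=100(J+m+1)^2$. We use positive real variables

$$t,\qquad s_q\ (q\in Q),\qquad z_i\ (1\le i\le m),\qquad r.$$

For deterministic programs we omit $r$, together with every term and condition that mentions it. For $t>1$, define the *exponents*

$$\sigma_q=\log_t s_q,\qquad \zeta_i=\log_t z_i,\qquad \rho=\log_t r.$$

Write $[\cdot]$ for the truth value, $0$ or $1$, of a statement. A valuation *encodes $(q,c)$ with error $\eta$* if

$$|\sigma_p-[p=q]|\le\eta\quad\text{for all }p,\qquad |\zeta_i-c_i|\le\eta\quad\text{for all }i.$$

The *weight* $w_j$ of a rule with source $q$ is $s_q^3$ times the factor in the table. Its *score* is $S_j=\log_t w_j$, and its *share* is

$$\pi_j=\frac{w_j^8}{\sum_{j'}w_{j'}^8}.$$

The map $\Phi$ performs the following simultaneous update:

$$
\begin{aligned}
t&\leftarrow t^2, &
s_p&\leftarrow\Big(\sum_j\pi_j\,t^{[\text{target of } j\text{ is } p]}\Big)^2,\\
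z_i&\leftarrow\Big(z_i\sum_j\pi_j\,t^{\delta_j(i)}\Big)^2,\qquad &
r&\leftarrow\Big(t\,\frac{r^4+r^{-4}}{t^4+t^{-4}}\Big)^2 .
\end{aligned}
$$

Squaring all variables together leaves the exponents unchanged. Its purpose is to make the next step more accurate.

As an example, suppose that the only rules are the two rules of a test on a counter stored in $z$. Before squaring, the update of $z$ is

$$z\cdot\frac{t^8+z^{16}/t}{t^8+z^{16}}.$$

This is close to $z$ when $z$ is near $1$, and close to $z/t$ when $z$ is near $t^c$ with $c\ge1$. In the exponent it computes $\max(c-1,0)$.

The following two lemmas show that the right rule dominates, and that a dominating rule is executed almost exactly.

**Lemma 6.** *Suppose that a valuation with $t\ge B$ and $\frac14\le|\rho|\le1$ encodes $(q,c)$ with error $\frac1{12}$. Let $j$ be the rule enabled at $(q,c)$. At a guess, let $j$ be the repeat rule if $\rho>0$ and the exit rule otherwise. Then $1-\pi_j\le Jt^{-4}\le t^{-3}$.*

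*Proof.* We show that $S_j\ge S_{j'}+\frac12$ for every $j'\ne j$. This gives $\pi_{j'}\le t^{-4}$, and the claim follows.

The scores of the zero and decrement rules of one test differ by $1-2\zeta_i$. This is at least $\frac56$ if $c_i=0$, and at most $-\frac56$ otherwise. The scores of the repeat and exit rules of one guess differ by $2\rho$. This settles the case that $j'$ has source $q$.

The factor of $j$ is at least $1$, so $S_j\ge3\cdot\frac{11}{12}$. A rule with another source has score at most $\frac3{12}+1+\frac2{12}$. ∎

**Lemma 7.** *Suppose that $t\ge3$ and $1-\pi_j\le t^{-3}$ for a rule $j$ with target $q'$. Then the exponents after applying $\Phi$ satisfy*

$$|\sigma'_p-[p=q']|\le 1/t,\qquad |\zeta'_i-\zeta_i-\delta_j(i)|\le 1/t .$$

*Proof.* For any numbers $b_{j'}\in\{-1,0,1\}$ we have

$$1-t^{-3}\ \le\ t^{-b_j}\sum_{j'}\pi_{j'}t^{b_{j'}}\ \le\ 1+t^{-3}\cdot t^2 .$$

The natural logarithm of the middle term thus has absolute value at most $1/t$. Since $\ln t\ge1$, the same holds for its logarithm to base $t$. Apply this to the sums in the updates of $s_p$ and $z_i$. ∎

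### 3.2 The Offset as a Common Denominator

It remains to remove division. Introduce a variable $x_v$ for each variable $v$ of $\Phi$, and one *offset* variable $x_{\mathrm o}$. A positive vector $x$ represents the valuation $v=x_v/x_{\mathrm o}$. Let $M$ be the product of all coordinates of $x$.

**Lemma 8.** *One can compute a polynomial map $f$ such that:*

- *each component of $f$ is $M^4$ times the square of a non-zero polynomial with coefficients in $\mathbb N$;*
- *if $x>0$ represents a valuation, then $f(x)$ represents its image under $\Phi$.*

*Proof.* Each component of $\Phi$ is the square of an expression built from the variables and $1$ by addition, multiplication and division. After substituting $x_v/x_{\mathrm o}$ for each $v$, it can therefore be written as $(A_v/C_v)^2$, where $A_v$ and $C_v$ are non-zero polynomials with coefficients in $\mathbb N$. Put

$$f_{\mathrm o}=M^4\prod_{v'}C_{v'}^2,\qquad f_v=M^4A_v^2\prod_{v'\ne v}C_{v'}^2 .\qquad∎$$

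## 4 Main Reductions

### 4.1 From Visits to Signs

**Theorem 9.** *From a deterministic program one can compute a reversible recurrence, and from any configuration one can compute initial values in $\mathbb N$, such that the negative terms of the sequence correspond bijectively to the visits of the run to $q_*$.*

The map $f$ need not be invertible, so we iterate $x(n+1)=x(n-1)+f(x(n))$ instead. The factor $M^4$ makes the added term negligible, and the simulation survives the perturbation. The output polynomial

$$G=M\cdot\big(x_t\,x_{\mathrm o}-x_{s_{q_*}}^2\big) \tag{1}$$

is negative exactly at the marked location. Proposition 4 then yields a single recurrence. The estimates are in Appendix C.

### 4.2 From Mortality to Termination

**Theorem 10.** *From a counter program one can compute a loop $\texttt{while } g(x)>0\texttt{ do }x\leftarrow f(x)$ that terminates over $\mathbb R$ if and only if the program is mortal. If the program is deterministic and not mortal, then the loop fails to terminate from some integer vector.*

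**The guard.** We take $f$ from Lemma 8 and collect the conditions to be enforced in one sum of non-negative terms:

$$E=\frac{24}{t}+\sum_{i=1}^m\frac1{t z_i^4}+\frac{s_{q_*}^2}{t}+\frac{r+r^{-1}}{t^2}+t^3\sum_{j\ne j'}\pi_j\pi_{j'} .$$

The last sum ranges over ordered pairs. It is small only when one rule has almost the entire share.

In terms of $x$, write $E=A/C$, where $A$ and $C$ are non-zero polynomials with coefficients in $\mathbb N$. Put

$$g=M\cdot(C-A)\cdot(x_r-x_t)^2 .$$

For every $x\ge0$ we then have

$$g(x)>0\iff x>0,\quad E<1\quad\text{and}\quad r\ne t. \tag{2}$$

**The guesses.** The variables $t$ and $r$ evolve independently of the others. The exponent $\rho$ follows approximately the expanding map $\rho\mapsto4|\rho|-3$, so its initial value can prescribe all its future signs. The point $\rho=1$ is an exact fixed point. By excluding it, the strict guard forbids a guess that never ends.

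**Lemma 11.** *Fix $t_0\ge3$, and let $\rho_0,\rho_1,\dots$ be the values of $\rho$ along an orbit of $\Phi$ that starts with $t=t_0$.*

1. *For any signs $\varepsilon_0,\varepsilon_1,\ldots\in\{-1,1\}$, infinitely many of them negative, some choice of $\rho_0$ gives $\varepsilon_n\rho_n\in[\frac14,1]$ and $\rho_n\ne1$ for all $n$.*
2. *If $\frac18\le\rho_n\le2$ for all $n\ge N$, then $\rho_N=1$.*

Appendix D proves Lemma 11 and Theorem 10.

### 4.3 Proofs of the Main Theorems

*Proof of Theorem 1.* Apply Theorem 9 to the program of Proposition 5(1). The sequence has no negative term exactly when the run avoids $q_*$. It has finitely many negative terms exactly when the run visits $q_*$ finitely often. This proves hardness. The upper bounds hold because the terms are computable integers. ∎

*Proof of Theorem 2.* By Proposition 3, it suffices to prove the lower bounds for arbitrary polynomial loops.

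For item 1, let the loop shift a window of the recurrence from Theorem 1. The guard is $u+1>0$ or $u\ge0$, where $u$ is the oldest entry of the window.

For the $\Pi^0_2$ lower bounds, apply Theorem 10 to deterministic programs and use Proposition 5(2). If the program is mortal, the loop terminates from every real vector. Otherwise it fails to terminate from an integer vector. Both statements remain true for the guard $g-1\ge0$, because $g$ takes integer values on integer vectors. The $\Pi^1_1$ lower bound follows by applying Theorem 10 to arbitrary programs.

The upper bounds in items 1 and 2 are immediate, since arithmetic and comparisons in these rings are computable. Termination over $\mathbb R$ is a universal statement about a real vector with an arithmetical matrix, so it is in $\Pi^1_1$. For the guard $\ge$, the vectors that survive $n$ iterations form a closed set. By compactness, the loop terminates over $\mathbb R$ exactly when, for every $K$, there is an $n$ such that no vector in $[-K,K]^d$ survives $n$ iterations. The last condition is decidable by Tarski's theorem, which gives membership in $\Pi^0_2$. ∎

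## 5 Conclusion

The reductions of Figure 1 give the following classification.

| Problem | Complete for |
|---|---|
| Positivity of polynomial recurrences | $\Pi^0_1$ |
| Ultimate positivity of polynomial recurrences | $\Sigma^0_2$ |
| Termination from a given integer vector | $\Sigma^0_1$ |
| Termination over $\mathbb Z$, $\mathbb Q$ or the real algebraic numbers | $\Pi^0_2$ |
| Termination over $\mathbb R$, guard $\ge$ | $\Pi^0_2$ |
| Termination over $\mathbb R$, guard $>$ | $\Pi^1_1$ |

The simulation is approximate and nonlinear, and its guard is not compact. It therefore does not settle whether one can decide that a polynomial recursive sequence has a zero, nor positivity for linear recurrences, nor termination under compact guards. We have not tried to minimize the number of variables, which in Theorem 10 grows with the program.

# Technical Appendix

## A Proofs of Propositions 3 and 4

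*Proof of Proposition 3.* Define $H(y,x)=(g(x),f(x))$ on $\mathbb R^{1+d}$. Write $H=H_\ell\circ\dots\circ H_1$, where each $H_i$ has integer coefficients and degree at most two. To do so, let $H_1,\dots,H_{\ell-1}$ each append the product of two existing coordinates, until all monomials of $H$ are present, and let $H_\ell$ be affine.

The new loop has slots $v_0,\dots,v_{\ell-1}$, where $v_i$ lies in the domain of $H_{i+1}$. Its update is

$$(v_0,\dots,v_{\ell-1})\leftarrow\big(H_\ell(v_{\ell-1}),H_1(v_0),\dots,H_{\ell-1}(v_{\ell-2})\big),$$

and its guard compares the first coordinate of $v_0$ with $0$.

Start from any vector with $v_0=(y,a)$. After $(n+1)\ell$ steps, slot $0$ holds $H^{n+1}(y,a)$, whose first coordinate is $g(f^n(a))$. Hence, if the new loop runs forever from this vector, the old loop runs forever from $a$.

Conversely, define $\iota(a)$ by $v_0=(1,a)$ and $v_i=H_i(v_{i-1})$. After $n$ steps from $\iota(a)$, slot $0$ holds $H^{\lceil n/\ell\rceil}(1,a)$. Hence, if the old loop runs forever from $a$, the new one runs forever from $\iota(a)$. Both directions stay inside any subring $D$. ∎

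*Proof of Proposition 4.* Let $L=d+3$, and write $f_{d+2}=G$. Take the recurrence

$$u_N=u_{N-2L}+\sum_{b\in\{1,\dots,d,\,d+2\}}f_b\big(u_{N-L-b+1},\dots,u_{N-L-b+d}\big).$$

The lags inside the sum lie between $4$ and $2L-2$, so this is a reversible recurrence of order $2L$.

Consider the concatenation of the blocks, indexed from $1$. It vanishes at all positions congruent to $d+1$ or $0$ modulo $L$. Since $d\ge2$, a window of $d$ consecutive positions avoids these two classes only if its residues are $1,\dots,d$. Each $f_b$ vanishes as soon as one of its arguments does. So the summand with index $b$ is zero unless $N\equiv b\pmod L$.

If $N$ is position $b$ of block $n+1$, that summand equals $f_b(x(n))$, and $u_{N-2L}$ is position $b$ of block $n-1$. This is the required update. At the separator positions, all terms vanish. ∎

## B Proof of Proposition 5

**Item 1.** Deterministic counter programs can simulate Turing machines [22]. Take a program that, on input $a$, runs forever and enumerates the $a$-th recursively enumerable set $W_a$ without repetition. It passes through $q_*$ once for each element. Non-emptiness of $W_a$ is $\Sigma^0_1$-complete, and infiniteness of $W_a$ is $\Pi^0_2$-complete [26].

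**Item 2.** Call a piece of code *bounded* if it is built from increments by sequencing and by loops

$$\texttt{while } c>0\texttt{ do }(\text{decrement } c;\ \text{body}),$$

where the body is bounded, possibly empty, and does not touch $c$. By induction on the nesting, bounded code reaches its exit from *every* one of its locations and for *all* counter values.

Every primitive recursive function is computed by a LOOP program [21]. Such a program translates into bounded code: give each loop a private counter and copy the loop bound into it. We may assume that the code clears its scratch counters before use and preserves its arguments.

An instance of a $\Pi^0_2$ problem can be effectively written as $\forall a\,\exists b\,R(a,b)$, with $R$ primitive recursive. We may assume that $R(a,b)$ implies $R(a,b+1)$. Consider the deterministic program

> *top:* evaluate $R(a,b)$ by bounded code; if it holds, go to $q_*$; otherwise increment $b$ and go to *top*.

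The instruction at $q_*$ is irrelevant. Every run that avoids $q_*$ reaches *top*, with some values $a$ and $b$. From there it avoids $q_*$ exactly when $R(a,b')$ fails for all $b'\ge b$, and hence for all $b'$. So the program is mortal if and only if $\forall a\,\exists b\,R(a,b)$.

By Kleene's normal form [26], an instance of a $\Pi^1_1$ problem can be effectively written as

$$\forall\alpha\in\mathbb N^{\mathbb N}\ \exists n\ R(\langle\alpha_0,\dots,\alpha_{n-1}\rangle).$$

Here $R$ is primitive recursive, and $\langle\cdot\rangle$ is a primitive recursive bijective coding of finite sequences. We may assume that if $R$ holds for a sequence, then it holds for all its extensions. Consider the program

> *top:* evaluate $R(a)$; if it holds, go to $q_*$; otherwise clear $b$, guess $b$, append $b$ to the sequence coded by $a$, and go to *top*.

Evaluating, clearing and appending are done by bounded code. A safe run finishes every guess, so it visits *top* infinitely often. From its first visit on, it builds an infinite sequence with arbitrarily long prefixes that fail $R$. Hence all prefixes fail $R$. Conversely, any such infinite sequence yields a safe run from *top*, starting with the code of the empty sequence. So the program is mortal exactly when the instance is true. ∎

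## C Proof of Theorem 9

Let $(q_n,c(n))_{n\ge0}$ be the run, and let $a=\max_i c_i(0)$. Put $t_0=B+a$. Let $x(0)$ be the integer vector with $x_{\mathrm o}=1$ and $x_t=t_0$ that encodes $(q_0,c(0))$ with error $0$. Set

$$x(-1)=0,\qquad x(n+1)=x(n-1)+f(x(n)).$$

Write $t_n$ for the value of $t$ represented by $x(n)$, and put $M_n=M(x(n))$. For $n\ge0$, the coordinates of $x(n)$ are positive integers. By Lemma 8, every coordinate of $f(x(n))$ is at least $M_n^4$. In particular, the vectors $x(n)$ are non-decreasing and $M_{n+1}\ge M_n^4$.

**Lemma 12.** *For all $n\ge0$, we have $t_n\ge2^nt_0$, and $x(n)$ encodes $(q_n,c(n))$ with error*

$$\eta_n=\sum_{h<n}\frac2{t_h}\le\frac4{t_0}\le\frac1{12}.$$

*Proof.* We use induction on $n$. The case $n=0$ is clear. For the step, let $\tilde x=f(x(n))$. By Lemmas 6–8, $\tilde x$ has base $t_n^2$ and encodes $(q_{n+1},c(n+1))$ with error $\eta_n+1/t_n$.

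Every coordinate of $x(n-1)$ is at most $M_n$, and $t_n\le M_n$. Adding $x(n-1)$ to $\tilde x$ therefore multiplies each coordinate by a factor in $[1,1+t_n^{-2}]$. Consequently, it changes the natural logarithm of each represented variable $v$ by an amount $\theta_v$ with $|\theta_v|\le t_n^{-2}$. In particular,

$$t_{n+1}=t_n^2\,e^{\theta_t}\ge2t_n .$$

Let $\beta$ be the exponent of a variable $v$ in $\tilde x$, and let $\beta'$ be its exponent in $x(n+1)$. The counters at time $n+1$ are at most $a+n+1$, so $|\beta|\le a+n+2$. Hence

$$|\beta'-\beta|=\frac{|\theta_v-\beta\,\theta_t|}{\ln t_{n+1}}\le\frac{a+n+3}{t_n^2}\le\frac1{t_n},$$

where the last inequality uses $t_n\ge2^nt_0\ge a+n+3$. The total error is at most $\eta_n+2/t_n=\eta_{n+1}$. ∎

The second factor of the polynomial $G$ in (1) equals $x_{\mathrm o}^2\,(t-t^{2\sigma_{q_*}})$. By Lemma 12, its value at $x(n)$ is negative if $q_n=q_*$ and positive otherwise. That value is an integer of absolute value at most $M_n^2$. Thus

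$$M_n\le|G(x(n))|\le M_n^3\le M_{n+1}.$$

Define $y(n)$ as in Proposition 4. Since $M_{h+1}\ge2M_h$, for every $n\ge0$ we have

$$|y(n-1)|\le\sum_{h=0}^{n-2}|G(x(h))|\le\sum_{h=1}^{n-1}M_h<M_n\le|G(x(n))|.$$

So $y(n+1)$ has the sign of $G(x(n))$, and it is negative exactly when $q_n=q_*$.

The components of $f$ and the polynomial $G$ are divisible by $M$, so Proposition 4 applies. The resulting recurrence depends only on the program. Its initial values are zeros and the entries of $x(0)$. Its only negative terms are the numbers $y(n+1)$ with $q_n=q_*$. ∎

## D Proof of Theorem 10

### D.1 Proof of Lemma 11

One application of $\Phi$ replaces $\rho$ by

$$\varphi_t(\rho)=1+\log_t\frac{t^{4\rho}+t^{-4\rho}}{t^4+t^{-4}} .$$

The function $\varphi_t$ is even and continuous, and $\varphi_t(1)=1$. For $t\ge3$ we have

$$\varphi_t(\tfrac14)\le1+\log_t(2t^{-3})\le-1 .$$

Hence the image of each of the intervals $[\frac14,1]$ and $[-1,-\frac14]$ contains $[-1,1]$.

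For item 1, consider for each $N$ the set of those $\rho_0$ with $\varepsilon_n\rho_n\in[\frac14,1]$ for all $n\le N$. These sets are compact and nested. They are non-empty, as we can choose preimages backwards from time $N$. Take $\rho_0$ in their intersection. If some $\rho_n$ were $1$, then all later values would be $1$, contradicting the infinitely many negative signs.

For item 2, note that for $\rho\ge\frac18$ and $t\ge3$,

$$\varphi_t'(\rho)=4\tanh(4\rho\ln t)\ge4\,\frac{t-1}{t+1}\ge2 .$$

By the mean value theorem, $|\rho_{n+1}-1|\ge2|\rho_n-1|$ for all $n\ge N$. Since the sequence is bounded, $\rho_N=1$. ∎

### D.2 A Safe Run Gives an Infinite Execution

Let $(q_n,c(n))_{n\ge0}$ be a safe run that uses the rules $j_0,j_1,\dots$. Put $\varepsilon_n=1$ if $j_n$ is a repeat rule, and $\varepsilon_n=-1$ otherwise. Infinitely many of these signs are negative, because the run is safe.

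Start the loop from the vector with $x_{\mathrm o}=1$ and $t=B$ that encodes $(q_0,c(0))$ with error $0$, and whose $\rho_0$ is given by Lemma 11(1). For a deterministic program there is no variable $r$, and this is an integer vector.

At time $n$ the base is $t_n=B^{2^n}$. By Lemmas 6–8 and induction, the $n$-th iterate encodes $(q_n,c(n))$ with error

$$\sum_{h<n}\frac1{t_h}\le\frac2B\le\frac1{12},$$

and it satisfies $1-\pi_{j_n}\le Jt_n^{-4}$.

It remains to check the guard at time $n$. We have $\zeta_i\ge-\frac1{12}$ and $|\rho|\le1$. Since $q_n\ne q_*$, we also have $\sigma_{q_*}\le\frac1{12}$. Moreover,

$$\sum_{j\ne j'}\pi_j\pi_{j'}=1-\sum_j\pi_j^2\le2(1-\pi_{j_n})\le2Jt_n^{-4}.$$

Together with $t_n\ge B=100(J+m+1)^2$, these bounds give

$$E\le\frac{26+2J}{t_n}+\frac{m+1}{t_n^{2/3}}<1 .$$

Finally, $r\ne t$ because $\rho_n\ne1$. By (2), the guard holds forever.

### D.3 An Infinite Execution Gives a Safe Run

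Suppose that the loop runs forever from $a\in\mathbb R^d$. The components of $f$ are squares, so all iterates $f^{n+1}(a)$ with $n\ge0$ are non-negative. By (2), they are positive and represent valuations with $E<1$ and $r\ne t$. By Lemma 8, these valuations form an orbit of $\Phi$, which we index by $n\ge0$.

Each term of $E$ is less than $1$. So at every time $n$,

$$t_n>24,\qquad \zeta_i(n)>-\tfrac14,\qquad \sigma_{q_*}(n)<\tfrac12,\qquad |\rho_n|<2. \tag{3}$$

The last term of $E$ gives $\max_j\pi_j\ge\sum_j\pi_j^2>1-t_n^{-3}$. Let $j_n$ be the rule of largest share. For every other rule $j$, we have $\pi_{j_n}/\pi_j>t_n^3-1\ge t_n^2$, and therefore

$$S_{j_n}>S_j+\tfrac14 . \tag{4}$$

For $n\ge1$, let $q_n$ be the target of $j_{n-1}$. Let $c_i(1)$ be an integer nearest to $\zeta_i(1)$. It is non-negative by (3). Put $c(n+1)=c(n)+\delta_{j_n}$. Lemma 7 and the bound $\sum_n1/t_n\le\frac1{12}$ give, for all $n\ge1$,

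$$|\sigma_p(n)-[p=q_n]|\le\tfrac1{24},\qquad |\zeta_i(n)-c_i(n)|\le\tfrac12+\tfrac1{12}=\tfrac7{12}. \tag{5}$$

We show that $(q_n,c(n))_{n\ge1}$ is a safe run.

**The rule $j_n$ has source $q_n$.** Every location has a rule whose factor is at least $1$. By (5), some rule with source $q_n$ thus has score at least $3-\frac18$. By (3) and (5), every rule with another source has score at most $\frac18+2$. The claim follows because $j_n$ has the largest score.

**The rule $j_n$ is enabled.** Assume inductively that $c(n)\ge0$. Only tests need checking, so suppose that $q_n$ tests $c_i$.

- If $j_n$ is the zero rule, then (4) gives $1-2\zeta_i(n)>\frac14$. By (5), $c_i(n)<\frac38+\frac7{12}<1$, so $c_i(n)=0$.
- If $j_n$ is the decrement rule, then (4) gives $2\zeta_i(n)-1>\frac14$. By (5), $c_i(n)>\frac58-\frac7{12}>0$.

So $j_n$ is enabled, and $c(n+1)\ge0$.

**The run is safe.** By (3) and (5), $q_n\ne q_*$ for all $n\ge1$. Suppose that $j_n$ is a repeat rule for all $n\ge N$. Comparing it with the corresponding exit rule in (4) gives $\rho_n>\frac18$, while (3) gives $\rho_n<2$. By Lemma 11(2), $\rho_N=1$. This means $r=t$ at time $N$, which the guard excludes.

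Hence the program is not mortal. Together with Section D.2, this proves Theorem 10. ∎
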